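\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem*{notation}{Notation}

\numberwithin{equation}{section}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\re}{\mathbb{R}}
\newcommand{\ze}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pdq}{\mathcal{P}_{d,q}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[The polynomial Waring problem over finite fields]{Heilbronn's square root bound for arbitrary polynomials over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11P05, 11T06; Secondary 11B30, 11D79}

\begin{abstract}
Let $f_1,\dots,f_n$ be nonconstant polynomials of degree at most $d$ modulo a prime $p\geq 3d$. We show that $f_1(x_1)+\dots+f_n(x_n)$ represents every residue as soon as $n\geq C\sqrt d$, with $C$ absolute. The order $\sqrt d$ is best possible. It replaces the linear bound given by the Cauchy--Davenport theorem, and extends to all polynomials the bound that Heilbronn conjectured, and Cipra, Cochrane and Pinner proved, for $x^d$. The proof rests on an estimate for the shortest interval containing the values of a polynomial. The result holds over all finite fields and for systems of equations.
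\end{abstract}

\maketitle

\section{Introduction}

Let $\Fq$ be a finite field of characteristic $p$. We write $\Pdq$ for the set of polynomials $f\in\Fq[x]$ of degree at most $d$ whose values do not all lie in one coset of a proper additive subgroup of $\Fq$. When $q=p>d$, these are just the nonconstant polynomials of degree at most $d$. The polynomial Waring problem asks how many variables are needed to solve
\begin{equation}\label{eq.main}
f_1(x_1)+\dots+f_n(x_n)=a,\qquad x_1,\dots,x_n\in\Fq.
\end{equation}
Let $\Gamma(d,q)$ be the least $n$ for which \eqref{eq.main} has a solution whenever $f_1,\dots,f_n\in\Pdq$ and $a\in\Fq$. The corresponding number for congruences to a general modulus is studied in \cite{CKOSW}. A polynomial in $\Pdq$ takes at least $q/d$ values, so the Cauchy--Davenport theorem gives
\begin{equation}\label{eq.cd}
\Gamma(d,p)\leq 2d,\qquad 1\leq d<p.
\end{equation}
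For $d\geq (p-1)/2$ this has the right order, because $x^{(p-1)/2}$ takes only the values $0,\pm1$.

Much more is known when every $f_i$ is the monomial $x^d$, with $d\mid p-1$. Heilbronn \cite{H} conjectured that $O(\sqrt d)$ variables then suffice for all $d<(p-1)/2$. Dodson and Tiet\"av\"ainen \cite{DT} obtained $O(\sqrt d\log^2d)$, and the conjecture was proved by Cipra, Cochrane and Pinner \cite{CCP}. See \cite{CP} for an explicit constant and \cite{Ci} for other finite fields. These proofs use the fact that the nonzero $d$-th powers form a group. Polynomials with few terms were treated by Cochrane, Pinner and Rosenhouse \cite{CPR}. For a general polynomial, Weil's estimate improves on \eqref{eq.cd} when $d\leq\sqrt p/2$, but it is trivial once $d>\sqrt p+1$. We know of no earlier bound of smaller order than $d$ that covers all polynomials of degree $d\leq p/3$.

Our main result is that Heilbronn's bound depends on the degree alone. For $1\leq d<q/2$ put
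\begin{equation}\label{eq.D}
D=\frac{d}{1-2d/q}.
\end{equation}
Thus $D\geq d$, and $D\leq 3d$ when $d\leq q/3$.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for every prime power $q$ and every $1\leq d<q/2$,
$$\Gamma(d,q)\leq C\sqrt D.$$
\end{theorem}

The square root is attained for every prime. The growth of the bound as $d$ approaches $p/2$ is also correct, up to a logarithm.

\begin{theorem}\label{lower}
There is an absolute constant $c>0$ such that, for every odd prime $p$ and every integer $d$ with $(p-1)/6\leq d<p/2$,
$$\Gamma(d,p)\geq c\max\bigg(\sqrt d,\ \frac{\sqrt D}{\log p}\bigg).$$
\end{theorem}

\begin{remark}
The two theorems give $\max_{p\geq 3d}\Gamma(d,p)\asymp\sqrt d$, since there is a prime between $3d$ and $6d$. They do not determine the order of $\Gamma(d,p)$ for an individual prime much larger than $d$.
\end{remark}

The upper bound extends to simultaneous equations and to composite moduli.

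\begin{theorem}\label{systems}
Let $s\geq1$ and $1\leq d<q/2$. Let $F_1,\dots,F_n:\Fq\to\Fq^s$ be maps whose coordinates are polynomials of degree at most $d$. Suppose that no $F_i(\Fq)$ lies in a coset of a proper additive subgroup of $\Fq^s$. If $n\geq C_s\sqrt D$, where $C_s$ depends only on $s$, then $F_1(x_1)+\dots+F_n(x_n)$ represents every element of $\Fq^s$.
\end{theorem}

Over $\Fp$ the hypothesis says that $1$ and the coordinates of $F_i$ are linearly independent. It holds, for example, for diagonal equations of distinct degrees with nonzero coefficients.

\begin{corollary}\label{composite}
Let $m$ be a positive integer all of whose prime factors are at least $3d$. Let $f_1,\dots,f_n\in\ze[x]$ have degree at most $d$ and be nonconstant modulo each of these primes. If $n\geq C\sqrt d$, where $C$ is an absolute constant, then $f_1(x_1)+\dots+f_n(x_n)$ represents every residue modulo $m$.
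\end{corollary}

Equation \eqref{eq.main} needs many variables if the values of the $f_i$ are confined to a short interval modulo $p$. The next lemma limits this obstruction, and it is the arithmetic part of the proof. We denote by $\Tr$ the trace from $\Fq$ to $\Fp$.

\begin{lemma}[The arc lemma]\label{arc}
Let $1\leq d<q/2$, and let $f\in\Fq[x]$ have degree at most $d$. Suppose that $\Tr f$ is not constant on $\Fq$. Then every arc of $\re/\ze$ containing all the points $\Tr f(x)/p$, $x\in\Fq$, has length at least
$$\frac{1}{17\sqrt D}.$$
\end{lemma}

For $q=p$ there are two classical estimates of this kind. Counting values shows that the length is at least $1/d-1/p$. Weil's estimate shows that it is at least $1/3$, but only when $d\leq\sqrt p/2$. Lemma \ref{arc} gains a factor of order $\sqrt d$ over the first of these throughout the range $d\leq p/3$.

To prove the lemma we compose $f$ with a random polynomial, lift the values to $\re$, and sum them against the quadratic character. The result is always an integer, yet its first moments are those of a sum of independent variables. This forces its variance to be large. Several of the ingredients have precedents. Sums of integer lifts against the Legendre symbol appear in work on polynomials of small range sum \cite{MS}. Venkov \cite{V} played moment identities against integrality in the theory of lattices. The comparison of characteristic functions under limited independence is standard in pseudorandomness; see \cite{GKM}.

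Section \ref{s.prelim} collects the known results that we use, and section \ref{s.arc} proves Lemma \ref{arc}. Theorems \ref{main} and \ref{systems} and Corollary \ref{composite} are deduced in section \ref{s.proof}. In section \ref{s.lower} we return to prime fields and construct the examples for Theorem \ref{lower}.

\begin{notation}
The letters $c$ and $C$ stand for positive absolute constants, not necessarily the same at each occurrence. We put $e(t)=e^{2\pi it}$, and $\|t\|$ is the distance from $t$ to $\ze$. For a subset $A$ of an abelian group, $lA$ is the sumset $A+\dots+A$ with $l$ summands. For odd $q$ we put $h=(q-1)/2$ and let $\chi:\Fq\to\{0,\pm1\}$ be the quadratic character, so that $\chi(b)=b^h$ in $\Fq$.
\end{notation}

\section{Preliminary Results}\label{s.prelim}

Since $\sum_{b\in\Fq}b^i=0$ for $0\leq i<q-1$, we have
\begin{equation}\label{eq.power}
\sum_{b\in\Fq}P(b)=0\qquad\text{for every }P\in\Fq[x]\text{ with }\deg P<q-1.
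\end{equation}
We shall also need to invert convolution with the Legendre symbol.

\begin{lemma}\label{legendre}
Let $p$ be an odd prime. For $u:\Fp\to\re$ with mean value $\bar u$, put $Tu(y)=\sum_x\chi(y-x)u(x)$. Then $Tu$ has mean value zero, and
$$\sum_y\chi(y-x)Tu(y)=p(u(x)-\bar u),\qquad \sum_y Tu(y)^2=p\sum_x(u(x)-\bar u)^2.$$
In particular, $Tu$ is nonconstant whenever $u$ is.
\end{lemma}

\begin{proof}
Expand the sums and use $\sum_y\chi(y)=0$, together with the classical fact that $\sum_y\chi(y-x)\chi(y-x')$ equals $p-1$ for $x=x'$ and $-1$ otherwise.
\end{proof}

\begin{theorem}[Weil]\label{weil}
\textup{(i)} If $f\in\Fq[x]$ has degree at most $d$ and $\Tr f$ is not constant on $\Fq$, then $\big|\sum_{x\in\Fq}e(\Tr f(x)/p)\big|\leq(d-1)\sqrt q$.

\textup{(ii)} If $p$ is odd and $g\in\Fp[x]$ is a monic cubic, then $\big|\sum_{x\in\Fp}\chi(g(x))\big|\leq2\sqrt p$.
\end{theorem}

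See \cite[Theorems 5.38 and 5.41]{LN}; part (ii) goes back to Hasse. Part (i) is stated there for degrees prime to $p$. One reduces to that case by repeatedly replacing a term $ax^{pj}$, $j\geq1$, by $a^{1/p}x^j$, which does not change the trace.

Our only tool from additive combinatorics is \cite[Theorem 1.21]{TV}, of which we state the part that we need.

\begin{theorem}[Tao, Vu]\label{taovu}
For every integer $R\geq1$ there is an integer $K=K(R)\geq2$ with the following property. Let $A$ be a finite nonempty subset of an abelian group $G$, and let $l\geq1$ satisfy $l^R|A|\geq K|lA|$. Then there are $x,x'\in G$ and a set
$$Q=H+\{n_1g_1+\dots+n_tg_t:\ n_i\in\ze,\ |n_i|\leq N_i\},$$
where $H$ is a finite subgroup, $g_i\in G$ and $0\leq t\leq R-1$, such that
$$x+Q\subseteq lA\subseteq x'+KQ.$$
\end{theorem}

\begin{corollary}\label{doubling}
If $l^R|A|\geq K|lA|$, then $|mlA|\leq(mK)^R|lA|$ for every integer $m\geq1$.
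\end{corollary}

\begin{proof}
We may take the $N_i$ to be integers. The integers of $[-mKN_i,mKN_i]$ are covered by $mK$ translates of those of $[-N_i,N_i]$. Hence $mKQ$ is covered by $(mK)^t$ translates of $Q$. Since $mlA$ lies in a translate of $mKQ$ and $|Q|\leq|lA|$, the claim follows.
\end{proof}

\section{The arc lemma}\label{s.arc}

We begin with the probabilistic step.

\begin{lemma}\label{moments}
Let $Y$ be a symmetric random variable with $|Y|\leq1/7$. Let $W$ be a sum of finitely many independent copies of $Y$, and suppose that $V=\E W^2>0$. Let $m\geq6$ be an integer. If there is a bounded integer valued random variable $Z$ with $\E Z^i=\E W^i$ for $0\leq i\leq2m$, then $V\geq m/240$.
\end{lemma}

\begin{proof}
For real $y$, the Taylor polynomial of $\cos y$ of degree $2m-2$ differs from $\cos y$ by at most $y^{2m}/(2m)!$. We apply this to $2\pi Z$ and to $2\pi W$. Since $\cos2\pi Z=1$ and the moments agree,
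\begin{equation}\label{eq.taylor}
1-\E\cos2\pi W\leq\frac{2\,\E(2\pi W)^{2m}}{(2m)!}\leq2\cdot4^{-m}\big(\E\cosh4\pi W-1\big).
\end{equation}
For $|y|\leq1/7$ we have
$$0\leq\cos2\pi y\leq1-8y^2,\qquad\cosh4\pi y\leq1+(4\pi y)^2\leq1+158y^2,$$
the latter because $\cosh t\leq1+t^2$ for $|t|\leq2$. By symmetry and independence, both $\E\cos2\pi W$ and $\E\cosh4\pi W$ factor over the summands of $W$. Therefore
$$\E\cos2\pi W\leq e^{-8V},\qquad\E\cosh4\pi W\leq e^{158V}.$$
Now $1-e^{-t}\geq te^{-t}$ and $e^t-1\leq te^t$ for $t\geq0$, so \eqref{eq.taylor} gives
$$8Ve^{-8V}\leq2\cdot4^{-m}\cdot158\,Ve^{158V}.$$
As $V>0$, we obtain $4^m\leq40e^{166V}$. Since $2^m\geq64$, this implies $2^m\leq e^{166V}$, and hence $V\geq m/240$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{arc}]
Suppose that the points lie in an arc of length $\delta$. We may assume that $\delta\leq1/7$, since $D\geq1$. Lifting the arc to $\re$, we get a nonconstant function $v:\Fq\to\re$, with values in an interval of length $\delta$, such that
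\begin{equation}\label{eq.lift}
pv(x)\in\ze,\qquad pv(x)\equiv\Tr f(x)\pmod p.
\end{equation}
In particular $\delta\geq1/p$, so $p$ is odd. The variance $\sigma^2$ of $v$ under the uniform measure satisfies
\begin{equation}\label{eq.var}
0<\sigma^2\leq\delta^2/4.
\end{equation}

\noindent\textbf{case 1:} $q\geq24d$. Put $m=\lfloor q/(4d)\rfloor$. Then $m\geq6$, and so $m\geq\frac67\cdot\frac q{4d}$. Choose $g\in\Fq[x]$ uniformly at random among all polynomials of degree less than $2m$, and set
$$Z=\sum_{b\in\Fq}\chi(b)\,v(g(b)).$$
The polynomial $x^hf(g(x))$ has degree at most
$$h+(2m-1)d\leq\frac{q-1}2+\frac q2-d<q-1.$$
By \eqref{eq.lift}, the $\Fp$-linearity of the trace, and \eqref{eq.power},
$$pZ\equiv\Tr\sum_{b\in\Fq}b^hf(g(b))=0\pmod p.$$
Thus $Z$ is an integer for every $g$.

By Lagrange interpolation, the values of $g$ at any $2m$ or fewer distinct points are independent and uniform on $\Fq$. Expanding the powers of $Z$, we see that its moments of order at most $2m$ equal those of
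$$W=\sum_{b\in\Fq}\chi(b)\,v(x_b),$$
where the $x_b$ are independent and uniform on $\Fq$. Pair the $h$ nonzero squares with the $h$ nonsquares. This expresses $W$ as a sum of $h$ independent copies of $Y=v(x)-v(x')$, with $x,x'$ independent and uniform. The variable $Y$ is symmetric and $|Y|\leq\delta\leq1/7$. Moreover $\E W^2=(q-1)\sigma^2>0$. Lemma \ref{moments} and \eqref{eq.var} give $q\delta^2/4\geq m/240$. Hence
$$\delta^2\geq\frac m{60q}\geq\frac1{280d}\geq\frac1{280D}.$$

\noindent\textbf{case 2:} $q<24d$ and $q\neq p$. Then $\delta^2\geq1/p^2\geq1/q>1/(24D)$.

\smallskip
\noindent\textbf{case 3:} $q=p<24d$. If $d=h$, then $D=p(p-1)/2\geq p^2/3$, and $\delta^2\geq1/p^2\geq1/(3D)$. Suppose therefore that $d<h$, and put $Z=Tv$, with $T$ as in Lemma \ref{legendre}. For each $y$, the polynomial $(y-x)^hf(x)$ has degree less than $p-1$ in $x$. As before, \eqref{eq.power} shows that $Z(y)$ is an integer.

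Lemma \ref{legendre} gives $\sum_y\chi(y-x)Z(y)=pv(x)-p\bar v$. It follows that $a=p\bar v$ is an integer and that
\begin{equation}\label{eq.invert}
\sum_{y\in\Fp}Z(y)(y-x)^h=f(x)-a
\end{equation}
in $\Fp$, for every $x\in\Fp$. Both sides have degree less than $p$, so \eqref{eq.invert} is an identity of polynomials. Since $f$ is nonconstant, the set $E=\{y:p\nmid Z(y)\}$ is nonempty. The binomial coefficients $\binom hi$, $0\leq i\leq h$, are prime to $p$. Comparing the coefficients of $x^{h-i}$, we find
$$\sum_{y\in E}Z(y)y^i=0\quad\text{in }\Fp,\qquad0\leq i<h-d.$$
A Vandermonde matrix with distinct nodes is invertible, so $|E|\geq h-d+1>(p-2d)/2$. Using Lemma \ref{legendre} once more,
$$\frac{p-2d}2\leq\sum_yZ(y)^2=p^2\sigma^2\leq\frac{p^2\delta^2}4.$$
Therefore
$$\delta^2\geq\frac{2(p-2d)}{p^2}=\frac{2d}{pD}>\frac1{12D}.$$

In all three cases $\delta^2\geq1/(289D)$, as required.
\end{proof}

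\begin{remark}
In the language of lattices, case 3 combines the usual lower bound for the minimum of Craig's lattices with multiplication by the Gauss sum; compare \cite{BB}. By itself it gives only $\delta\geq c/\sqrt p$ for $d\leq p/3$. The random polynomial in case 1 is what replaces $p$ by $d$.
\end{remark}

\section{Proof of Theorems \ref{main} and \ref{systems}}\label{s.proof}

Let $G$ be a finite abelian group and let $L\geq1$. We call a set $A\subseteq G$ \emph{$L$-wide} if there is no nonzero homomorphism $\psi:G\to\re/\ze$ for which $\psi(A)$ lies in an arc of length less than $1/L$. Translates of an $L$-wide set are $L$-wide. We first show that the multiples of one such set grow polynomially until they fill the group.

\begin{lemma}\label{growth}
For every integer $R\geq1$ there is $B=B(R)\geq1$ with the following property. If $A\subseteq G$ is $L$-wide and $|A|\geq|G|/L^R$, then
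$$|lA|\geq|G|\min\bigg(1,\Big(\frac l{BL}\Big)^R\bigg)\qquad\text{for all }l\geq1.$$
\end{lemma}

\begin{proof}
We may assume that $0\in A$, so that the sets $jA$ increase with $j$. Let $K=K(R)$ be as in Theorem \ref{taovu}, and put
$$M=(4K)^R,\qquad l_0=\lceil4M^2L\rceil.$$
We claim that $6l_0A=G$.

We have $l_0^R|A|\geq K|G|\geq K|l_0A|$. Corollary \ref{doubling} therefore gives $|4l_0A|\leq M|l_0A|$. For some $j$ with $l_0\leq j<2l_0$ we have $|(j+1)A|-|jA|\leq|2l_0A|/l_0$. The set $S=jA$ then satisfies
\begin{equation}\label{eq.S}
|2S|\leq M|S|,\qquad|(S+a)\setminus S|\leq\frac{M|S|}{l_0}\quad\text{for all }a\in A.
\end{equation}
Write $\widehat S(\psi)=\sum_{x\in S}e(\psi(x))$. If $\psi\neq0$, there is $a\in A$ with $\|\psi(a)\|\geq1/(2L)$, and so $|e(\psi(a))-1|\geq2/L$. By \eqref{eq.S},
$$|e(\psi(a))-1|\,|\widehat S(\psi)|\leq2|(S+a)\setminus S|\leq\frac{2M|S|}{l_0}.$$
Consequently
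\begin{equation}\label{eq.fourier}
|\widehat S(\psi)|\leq\frac{|S|}{4M}\qquad\text{for all }\psi\neq0.
\end{equation}
We count the solutions of $x_1+x_2=x_3+x_4$ in $S$. The Cauchy--Schwarz inequality, \eqref{eq.fourier} and Parseval's identity give
$$\frac{|S|^3}M\leq\frac{|S|^4}{|2S|}\leq\frac1{|G|}\sum_\psi|\widehat S(\psi)|^4\leq\frac{|S|^4}{|G|}+\frac{|S|^3}{16M^2}.$$
Hence $|S|\geq|G|/(2M)$. The number of representations of any $x\in G$ as a sum of three elements of $S$ is now
$$\frac1{|G|}\sum_\psi\widehat S(\psi)^3e(-\psi(x))\geq\frac{|S|^3}{|G|}-\frac{|S|^2}{4M}>0.$$
Thus $3S=G$, which proves the claim.

Put $\gamma=6l_0\leq48M^2L$ and $B=96KM^2$. For $l\geq\gamma$ we have $lA=G$. Let $l<\gamma$. If $l^R|A|<K|lA|$, then
$$|lA|\geq\frac{l^R|G|}{KL^R}\geq|G|\Big(\frac l{BL}\Big)^R.$$
Otherwise Corollary \ref{doubling} applies. Taking $m=\lceil\gamma/l\rceil\leq2\gamma/l$, we get
$$|G|=|mlA|\leq\Big(\frac{2K\gamma}l\Big)^R|lA|\leq\Big(\frac{BL}l\Big)^R|lA|.$$
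This is the required bound.
\end{proof}

To pass from one set to different sets, we use the averaging argument of Erd\H os and Heilbronn \cite{EH} and of Coulhon and Saloff-Coste \cite{CS}.

\begin{lemma}\label{different}
Let $R\geq1$ be an integer and let $B=B(R)$. Let $A_1,\dots,A_n\subseteq G$ be $L$-wide sets, each with at least $|G|/L^R$ elements. If $n\geq26RBL$, then $A_1+\dots+A_n=G$.
\end{lemma}

\begin{proof}
We may assume that every $A_i$ contains $0$. For $S\subseteq G$ define
$$\rho(S)=L\big(|S|/|G|\big)^{1/R}.$$
Let $A$ be one of the sets $A_i$. We show that
\begin{equation}\label{eq.step}
\rho(S+A)\geq\rho(S)+\frac1{12RB}\qquad\text{if }\rho(S)\geq1\text{ and }|S|\leq|G|/2.
\end{equation}
Take $l=\lceil2B\rho(S)\rceil\leq3B\rho(S)$. By Lemma \ref{growth},
$$|lA|\geq\min(|G|,2^R|S|)\geq2|S|.$$
Since $\sum_{g\in G}|(S+g)\cap S|=|S|^2$, some $g\in lA$ satisfies $|(S+g)\setminus S|\geq|S|/2$. The function $g\mapsto|(S+g)\setminus S|$ is subadditive, so some $a\in A$ satisfies $|(S+a)\setminus S|\geq|S|/(2l)$. The set $S+A$ contains both $S$ and $S+a$, whence
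$$|S+A|\geq\Big(1+\frac1{2l}\Big)|S|.$$
Now $(1+t)^{1/R}\geq1+t/(2R)$ for $0\leq t\leq1$. Therefore $\rho(S+A)\geq\rho(S)+\rho(S)/(4Rl)$, and \eqref{eq.step} follows.

Put $m=\lceil12RBL\rceil$, so that $2m\leq n$. Suppose that $|A_1+\dots+A_m|\leq|G|/2$. As $\rho(A_1)\geq1$, we can apply \eqref{eq.step} to each partial sum, and we obtain
$$\rho(A_1+\dots+A_m)\geq1+\frac{m-1}{12RB}\geq L.$$
This is impossible, because $\rho(S)<L$ for every proper subset $S$ of $G$. Thus $A_1+\dots+A_m$ has more than $|G|/2$ elements, and so does $A_{m+1}+\dots+A_{2m}$. The sum of two such sets is $G$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{systems}]
Let $G=\Fq^s$, $A_i=F_i(\Fq)$ and $L=17\sqrt D$. For Theorem \ref{main} we take $s=1$ and $F_i=f_i$. Every nonzero homomorphism from $G$ to $\re/\ze$ has the form $y\mapsto\Tr(\xi\cdot y)/p$ with $\xi\in\Fq^s\setminus\{0\}$. The polynomial $\xi\cdot F_i$ has degree at most $d$. Its trace is not constant, since otherwise $A_i$ would lie in a coset of the kernel of this homomorphism. By Lemma \ref{arc}, each $A_i$ is $L$-wide.

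If $s=1$, then $|A_i|\geq q/d\geq|G|/L^2$. Lemma \ref{different} with $R=2$ proves Theorem \ref{main}.

Now let $s$ be arbitrary. If $d>q^{1/4}$, then $L^{8s}\geq d^{4s}>|G|$, and Lemma \ref{different} applies with $R=8s$. If $d\leq q^{1/4}$, then orthogonality of characters and Theorem \ref{weil}(i) show that every element of $G$ has at least
$$q^{n-s}-\big((d-1)\sqrt q\big)^n>q^{n-s}-q^{3n/4}$$
representations. The right side is nonnegative for $n\geq4s$. This proves Theorem \ref{systems}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{composite}]
By the Chinese remainder theorem, it is enough to represent a given integer $a$ modulo a power of a prime $p\mid m$. Since $f_1$ is nonconstant modulo $p$ and $d<p$, there is $x_1$ with $p\nmid f_1'(x_1)$. We have $D\leq3d$. If $C$ is large enough, Theorem \ref{main} provides $x_2,\dots,x_n$ with
$$f_2(x_2)+\dots+f_n(x_n)\equiv a-f_1(x_1)\pmod p.$$
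Hensel's lemma in the variable $x_1$ lifts this solution to any power of $p$.
\end{proof}

\begin{remark}
For $s=1$ and $R=2$, inequality \eqref{eq.step} is a Brunn--Minkowski inequality for value sets. If $f\in\Pdq$, $d<q/2$, and $S\subseteq\Fq$ satisfies $q/D\leq|S|\leq q/2$, then
$$|S+f(\Fq)|^{1/2}\geq|S|^{1/2}+c\,(q/D)^{1/2}.$$
\end{remark}

\section{The prime case revisited}\label{s.lower}

We prove Theorem \ref{lower}. Since $\Gamma(d,p)\geq1$, we may assume that $p$ is large. Both examples use the following observation. Let $w:\Fp\to\ze$ be nonconstant, with $|w|\leq X<p/2$, and suppose that $w$ agrees modulo $p$ with a polynomial $f$ of degree at most $d$. Then $f$ is nonconstant, and the sums of $n$ of its values cover at most $2nX+1$ residues. Hence
\begin{equation}\label{eq.obstruction}
\Gamma(d,p)\geq\frac{p-1}{2X}.
\end{equation}

The first example is, up to sign, the Hasse invariant of the family $y^2=x^3+x+t$. Put
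$$w(t)=\sum_{x\in\Fp}\chi(x^3+x+t).$$
By Theorem \ref{weil}(ii) we have $|w|\leq2\sqrt p$. Modulo $p$,
$$w(t)\equiv\sum_{j=0}^h\binom hjt^j\sum_{x\in\Fp}(x^3+x)^{h-j}.$$
By \eqref{eq.power}, the inner sum vanishes when $3(h-j)<p-1$. The right side therefore has degree at most $(p-1)/6\leq d$.

To see that $w$ is nonconstant, write $w=Tu$, where $u(y)$ is the number of solutions of $x^3+x=-y$. The nondegenerate conic $x^2+xx'+x'^2=-1$ has at least $p-1$ points in $\Fp^2$, and at most two of them have $x=x'$. So $x^3+x$ is not injective, and $u$ is nonconstant. By Lemma \ref{legendre}, so is $w$. Now \eqref{eq.obstruction} gives
\begin{equation}\label{eq.hasse}
\Gamma(d,p)\geq\frac{p-1}{4\sqrt p}\geq c\sqrt p\geq c\sqrt d.
\end{equation}

For the second example put $k=h-d\geq0$ and $N=\lfloor k\log_2p\rfloor+2$. Since $p-2d=2k+1$, we have $N\leq C(p-2d)\log p$, and hence
\begin{equation}\label{eq.DN}
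D\leq\frac{p^2}{p-2d}\leq\frac{Cp^2\log p}N.
\end{equation}
If $N\geq p$, then $D\leq Cp\log p$, and \eqref{eq.hasse} already gives $\Gamma(d,p)\geq c\sqrt D/\log p$. Suppose that $N<p$. Fix a set $E\subset\Fp$ with $N$ elements and put $X=\sqrt{2N\log(4p)}$. Then $X<p/2$, as $p$ is large.

Consider the $2^N$ functions $\varepsilon:\Fp\to\{0,\pm1\}$ with support $E$. For a uniformly random $\varepsilon$ and a fixed $t$, Hoeffding's inequality bounds the probability that $|T\varepsilon(t)|>X$ by $2e^{-X^2/(2N)}=1/(2p)$. So at least $2^{N-1}>p^k$ of these functions satisfy $\max|T\varepsilon|\leq X$. Two of them, say $\varepsilon\neq\varepsilon'$, have the same moments $\sum_y\varepsilon(y)y^i$ in $\Fp$ for $0\leq i<k$.

The function $u=(\varepsilon-\varepsilon')/2$ is integer valued. It is nonconstant, because it is nonzero and vanishes outside $E$. Thus $w=Tu$ is a nonconstant integer valued function with $|w|\leq X$. Modulo $p$ it agrees with the polynomial $\sum_yu(y)(t-y)^h$, which has degree at most $h-k=d$ because the first $k$ moments of $u$ vanish. By \eqref{eq.obstruction} and \eqref{eq.DN},
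$$\Gamma(d,p)\geq\frac{p-1}{2\sqrt{2N\log(4p)}}\geq\frac{c\sqrt D}{\log p}.$$
Together with \eqref{eq.hasse}, this proves Theorem \ref{lower}.\qed

\end{document}
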